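\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[UKenglish]{babel}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbO}{\mathbb{O}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
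\DeclareMathOperator{\Span}{span}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[On the Morse index of the Hopf fibrations]{On the Morse index of the
quaternionic and octonionic Hopf fibrations: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lara and Loubeau determined the Morse index and nullity of the Hopf maps
$\bbS^7\to\bbS^4$ and $\bbS^{15}\to\bbS^8$ for the round metric and for every
Berger metric with shorter fibres. We give a short proof of their theorem
which treats the two maps together and uses no representation theory. It
needs only the Clifford relations, the product rule and the first three
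eigenvalues of the Laplacian on a round sphere.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
\subsection{Context}
Two integers describe the energy to second order at a harmonic map $\psi$ of
a closed manifold. The Morse index $\Ind(\psi)$ counts the negative
eigenvalues of the Jacobi operator with multiplicity, and the nullity
$\Null(\psi)$ is the dimension of its kernel. For maps between spheres, the
classical sources of negative directions are the conformal vector fields of
the domain \cite{Xin,ElSoufi} and of the target \cite{Leung}.

For the round Hopf map $\bbS^3\to\bbS^2$, the fields from the domain account
for the whole index, which is $4$ \cite{Urakawa,LoubeauOniciuc}. They also do
so for the higher complex Hopf fibrations
\cite{ChenWangZhang,GutweinLanglais,Lara}. Lara and Loubeau
\cite{LaraLoubeau} found that the round quaternionic and octonionic Hopf maps
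have the much larger indices $45$ and $153$, and they computed the index and
nullity as the fibres shrink.

Their proof is, to our knowledge, the only one so far. It starts from a
formula of Lara \cite{Lara}, which expresses the Jacobi operator of a
homogeneous fibration through Casimir operators. For each of the two maps it
then applies the Peter--Weyl theorem, a branching rule, a tensor product
decomposition and Weyl's dimension formula, and examines the signs of several
infinite families of eigenvalues. The octonionic case also uses triality. The
purpose of this note is to replace all of this by a direct calculation.

\subsection{Main results}
Let $n\in\{4,8\}$ and let $\phi:\bbS^{2n-1}\to\bbS^n$ be the Hopf map. Split
the unit round metric of the domain into horizontal and vertical parts, and put
\[
 g_t=g_\cH+t\,g_\cV,\qquad 0<t\leq1.
\]
We prove the main theorem of \cite{LaraLoubeau}, stated there as Theorems~3.2
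and~3.4 and here as Theorem~\ref{thm:main}. With
$t_1=\frac{n-1}{3n-4}$ and $t_2=\frac{n-1}{3n-8}$, it says that for the
metric $g_t$
\[
 \Ind(\phi)=
 \begin{cases}
 n+1,&0<t\leq t_1,\\
 3n+1,&t_1<t\leq t_2,\\
 (n+1)(2n+1),&t_2<t\leq1,
 \end{cases}
\]
and it gives the nullity for every $t$. We also recover the value and
multiplicity of each nonpositive eigenvalue. We do not reprove the description
of the positive spectrum in \cite{LaraLoubeau}, or the results there on other
maps.

The proof is suggested by the factorisations $45=5\cdot9$ and
$153=9\cdot17$. A variation of $\phi$ is a map $V:\bbS^{2n-1}\to\R^{n+1}$
orthogonal to $\phi$, and for the round metric the second variation is
$\int|dV|^2-4n|V|^2$. Now $4n$ is the third eigenvalue of $\bbS^{2n-1}$, and
the eigenfunctions below it span the $(2n+1)$-dimensional space of affine
functions. So the second variation is nonnegative when the $n+1$ components of
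$V$ are orthogonal to the affine functions, and shortening the fibres only
increases it. It remains to see what the Jacobi operator does to the tangential
parts of affine maps. We show that they lie in a small invariant space, built
from products of conformal fields with coordinate functions, on which the
operator is triangular.

Several ingredients are borrowed. The comparison with the scalar Laplacian is
the argument behind Karpukhin's bound for the energy index in terms of the
spectral index \cite[Proposition~1.7]{Karpukhin}. The Poincar\'e inequality for
functions orthogonal to the affine ones was applied to harmonic maps between
spheres by Li \cite{Li}. The description of the Hopf maps by Clifford systems
is classical \cite{FKM,Ou}, as is the splitting of the Laplacian of $g_t$
\cite{BBB}. The space $\cN$ in Section~\ref{ssec:quadratic} is the space of
divergence-free Jacobi fields in the sense of T\'oth \cite{Toth}.
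Part~(a) of Lemma~\ref{lem:quadratic} is an infinitesimal form of the familiar
rigidity of Clifford modules, and part~(b) is a case of
\cite[Theorem~3.4]{MontaldoWood}. What we add is the invariant space of
Section~\ref{ssec:conformal} and the way it combines with these ingredients.
Everything is proved below, apart from standard facts on spherical harmonics,
the division algebras and self-adjoint elliptic operators.

\subsection{Organisation}
Section~\ref{sec:operator} writes the Hopf maps and their Jacobi operators in
Euclidean coordinates. Section~\ref{sec:spectrum} constructs the invariant
space, describes the quadratic Jacobi fields, and deduces the index and
nullity.

\section{Jacobi operator on a Hopf fibration}\label{sec:operator}
\subsection{Hopf fibrations and Clifford systems}
Let $\bbK$ be $\bbH$ or $\bbO$, let $n=\dim_\R\bbK$, and identify
$\R^{2n}=\bbK^2$ and $\R^{n+1}=\R\oplus\bbK$. The Hopf map between the unit
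spheres is
\[
 \phi:\bbS^{2n-1}\to\bbS^n,\qquad
 \phi(y,z)=\bigl(|y|^2-|z|^2,\;2y\bar z\bigr);
\]
see \cite{GWZ}. The target in \cite{LaraLoubeau} has radius $\frac12$, but
scaling the target does not change the Jacobi operator.

For $x\in\bbS^{2n-1}$, $v\in\R^{2n}$ and $a=(s,c)\in\R\oplus\bbK$, put
\[
 x_v=\ip{x,v},\qquad \phi_a=\ip{\phi(x),a},\qquad
 P_a(y,z)=(sy+cz,\;\bar cy-sz).
\]
We fix an orthonormal basis $e_0,\dots,e_n$ of $\R^{n+1}$ and shorten a
subscript $e_i$ to $i$. The identities
$\ip{cz,y}=\ip{z,\bar cy}=\ip{c,y\bar z}$ and $\bar c(cz)=|c|^2z$ show that
$P_a$ is a symmetric trace-free matrix, and that
\begin{equation}\label{eq:clifford}
 P_aP_b+P_bP_a=2\ip{a,b}I,\qquad \phi_a=\ip{P_ax,x}.
\end{equation}
If $|a|=1$, then $P_a$ is an orthogonal involution with two eigenspaces of
dimension $n$. By the equality case of the Cauchy--Schwarz inequality, both
$P_ax=x$ and $\phi(x)=a$ are equivalent to $\phi_a=1$. Hence
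\begin{equation}\label{eq:fibres}
 \phi^{-1}(\pm a)=\{x\in\bbS^{2n-1}:P_ax=\pm x\}.
\end{equation}
In particular the fibres are great $(n-1)$-spheres, and $P_\phi x=x$, where
$P_\phi=\sum_j\phi_jP_j$.

We write $\nabla$ for the gradient of the round metric. From
\eqref{eq:clifford},
\begin{equation}\label{eq:gradient}
 \nabla\phi_a=2(P_ax-\phi_ax),\qquad
 \ip{\nabla\phi_a,\nabla\phi_b}=4\bigl(\ip{a,b}-\phi_a\phi_b\bigr).
\end{equation}
Thus $\phi$ is a Riemannian submersion up to the constant factor $2$, and
$|d\phi|^2=4n$ for every metric $g_t$.

\subsection{The second variation}
Laplacians are nonnegative and act componentwise on vector-valued maps.
Integrals are taken with the round measure, of which the measure of $g_t$ is a
constant multiple. The first three eigenvalues of the round Laplacian $\Delta$
of $\bbS^{2n-1}$ are $0$, $2n-1$ and $4n$. Their eigenfunctions are,
respectively, the constants, the linear functions, and the quadratic forms
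$\ip{Sx,x}$ with $S$ symmetric and trace-free.

Let $d_\cV$ and $\Delta_\cV$ be the differential and the Laplacian along the
round fibres. We have $|df|^2_{g_t}=|df|^2+(t^{-1}-1)|d_\cV f|^2$. Integrating
by parts on each fibre shows that the Laplacian of $g_t$ is
$\Delta_t=\Delta+(t^{-1}-1)\Delta_\cV$. The fibres are great $(n-1)$-spheres,
so $\Delta_\cV x_v=(n-1)x_v$, and $\phi$ is constant on them. Therefore
\begin{equation}\label{eq:scalar}
 \Delta_tx_v=\Bigl(n+\frac{n-1}{t}\Bigr)x_v,\qquad \Delta_t\phi=4n\,\phi.
\end{equation}
The second equation says that $\phi$ is harmonic for $g_t$.

By a \emph{section} we mean a smooth map $V:\bbS^{2n-1}\to\R^{n+1}$ with
$\ip{V,\phi}=0$ everywhere. A superscript $\top$ denotes orthogonal projection
onto $\phi(x)^\perp$. For $\psi_r=(\phi+rV)/|\phi+rV|$, the coefficient of
$r^2$ in $|d\psi_r|_{g_t}^2$ is $|dV|_{g_t}^2-4n|V|^2$. So the Jacobi operator
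$\cJ_t$ and its quadratic form are given by
\begin{gather}
 \cJ_tV=(\Delta_tV)^\top-4nV,\label{eq:jacobi}\\
 \int\ip{\cJ_tV,V}
 =\int\bigl(|dV|^2-4n|V|^2\bigr)+(t^{-1}-1)\int|d_\cV V|^2.\label{eq:form}
\end{gather}
The round gradient and the $g_t$-gradient of a function $f$ have the same
horizontal part. Hence, if either $f$ or $V$ is constant on the fibres, the
product rule reads
\begin{equation}\label{eq:product}
 \cJ_t(fV)=f\cJ_tV+(\Delta_tf)V-2\bigl(dV(\nabla f)\bigr)^\top.
\end{equation}

\section{Nonpositive Jacobi spectra of Hopf fibrations}\label{sec:spectrum}
\subsection{Conformal fields and their products}\label{ssec:conformal}
The conformal gradient fields of the target and of the domain give the sections
\begin{equation}\label{eq:YZ}
 Y_a=a-\phi_a\phi=\tfrac14\,d\phi(\nabla\phi_a),\qquad
 Z_v=\sum_jx_{P_jv}\,e_j-x_v\phi=\tfrac12\,d\phi(\nabla x_v).
\end{equation}
In each case the second expression follows from \eqref{eq:gradient}. Note that
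\begin{equation}\label{eq:Zb}
 \ip{Z_v(x),b}=\ip{P_bx,v}\qquad\text{whenever }b\perp\phi(x).
\end{equation}
We shall also use
\begin{equation}\label{eq:Zsum}
 Z_v=\sum_jx_{P_jv}Y_j=-\sum_j\phi_jZ_{P_jv}.
\end{equation}
The first equality holds because $\sum_j\phi_jx_{P_jv}=\ip{P_\phi x,v}=x_v$.
The second follows from \eqref{eq:Zb}, since for $b\perp\phi(x)$ we have
$\ip{P_bx,P_\phi v}=-\ip{P_bP_\phi x,v}=-\ip{P_bx,v}$.

Put
\[
 \mu_0=8-4n,\qquad \mu_1=\frac{n-1}{t}-3n+4,\qquad
 \mu_2=\mu_1+4,\qquad \mu_3=\mu_1+4n+4.
\]

\begin{lemma}\label{lem:action}
For all $a\in\R^{n+1}$ and $v\in\R^{2n}$,
\begin{align}
 \cJ_tY_a&=\mu_0Y_a,\label{eq:JY}\\
 \cJ_t(x_vY_a)&=\mu_2\,x_vY_a+4\phi_aZ_v,\label{eq:JU}\\
 \cJ_tZ_v&=\mu_1Z_v,\label{eq:JZ}\\
 \cJ_t(\phi_aZ_v)&=\mu_3\,\phi_aZ_v+4Z_{P_av}.\label{eq:JW}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{eq:scalar} and \eqref{eq:YZ},
$\Delta_t(\phi_a\phi)=8n\,\phi_a\phi-2\,d\phi(\nabla\phi_a)
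=8n\,\phi_a\phi-8Y_a$.
So $(\Delta_tY_a)^\top=8Y_a$, which gives \eqref{eq:JY}.

Next, $(dY_a)^\top=-\phi_a\,d\phi$, so
$(dY_a(\nabla x_v))^\top=-2\phi_aZ_v$. The product rule \eqref{eq:product}
gives \eqref{eq:JU}, because $\mu_0+n+\frac{n-1}{t}=\mu_2$.

Apply \eqref{eq:JU} to each term of the first sum in \eqref{eq:Zsum}, and then
use the second sum. This gives $\cJ_tZ_v=\mu_2Z_v-4Z_v$, which is
\eqref{eq:JZ}.

Finally, fix $x$ and a vector $b\perp\phi(x)$. Differentiating $Z_v$ in
\eqref{eq:YZ} along $\nabla\phi_a=2(P_ax-\phi_ax)$, we get
\begin{align*}
 \ip{dZ_v(\nabla\phi_a),b}
 &=\ip{P_b\nabla\phi_a,v}-x_v\ip{d\phi(\nabla\phi_a),b}\\
 &=2\ip{P_bP_ax,v}-2\phi_a\ip{P_bx,v}-4\ip{a,b}x_v\\
 &=-2\ip{P_bx,P_av}-2\phi_a\ip{P_bx,v},
\end{align*}
where the last step uses \eqref{eq:clifford}. By \eqref{eq:Zb}, this means that
$(dZ_v(\nabla\phi_a))^\top=-2Z_{P_av}-2\phi_aZ_v$. Now \eqref{eq:product} and
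\eqref{eq:JZ} give \eqref{eq:JW}.
\end{proof}

Letting $a$ and $v$ vary, we obtain four spaces of sections:
\[
 \cY=\{Y_a\},\qquad \cZ=\{Z_v\},\qquad
 \cU=\Span\{x_vY_a\},\qquad \cW=\Span\{\phi_aZ_v\}.
\]

\begin{lemma}\label{lem:dimensions}
We have $\dim\cY=n+1$, $\dim\cZ=2n$, $\dim\cU=2n(n+1)$ and $\cU\cap\cW=\cZ$.
\end{lemma}
\begin{proof}
Since $\phi$ is onto, $Y_a=0$ forces $a=0$, so $\dim\cY=n+1$. By
\eqref{eq:Zsum}, $\cZ\subset\cU\cap\cW$. Suppose now that
\[
 \sum_kx_{u_k}Y_k=\sum_k\phi_kZ_{w_k},\qquad u_k,w_k\in\R^{2n}.
\]
Let $i\neq j$, and take the $e_i$-component of this equation at a point
$x\in\phi^{-1}(\pm e_j)$. By \eqref{eq:Zb} and \eqref{eq:fibres},
\[
 \ip{x,u_i}=\pm\ip{P_ix,w_j}=\ip{P_iP_jx,w_j}.
\]
The two fibres together span $\R^{2n}$, so $u_i=P_jP_iw_j$. Equivalently,
\[
 P_iu_i=-P_jw_j\qquad\text{for all }i\neq j.
\]
There are at least three indices, so $v=P_iu_i$ is independent of $i$. Hence
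$u_i=P_iv$, and the given section is $Z_v$ by \eqref{eq:Zsum}. This proves
$\cU\cap\cW=\cZ$.

Taking every $w_k=0$ shows that the map $(u_k)\mapsto\sum_kx_{u_k}Y_k$ is
injective. This gives the dimension of $\cU$, and also that of $\cZ$, which
corresponds to $u_k=P_kv$.
\end{proof}

\subsection{Quadratic Jacobi fields}\label{ssec:quadratic}
Let $\cN$ be the space of sections whose components are trace-free quadratic
forms.

\begin{lemma}\label{lem:quadratic}
\leavevmode
\begin{enumerate}
\item[(a)] $\cN=\{d\phi(Ax):A\in\so(2n)\}$. Its dimension is $25$ for $n=4$
and $120$ for $n=8$.
\item[(b)] The elements of $\cN$ which are constant on the fibres are the
sections $B\phi$ with $B\in\so(n+1)$. They form a space of dimension
$\frac12n(n+1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For skew $A$, the $i$th component of $d\phi(Ax)$ is $\ip{[P_i,A]x,x}$, so
$d\phi(Ax)\in\cN$.

Conversely, let $V\in\cN$ and write $\ip{V(x),a}=\ip{S_ax,x}$, where $S_a$ is
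symmetric, trace-free and linear in $a$. For $|a|=1$, the condition
$\ip{V,\phi}=0$ on $\phi^{-1}(\pm a)$ says that this quadratic form vanishes on
both eigenspaces of $P_a$. So $S_a$ maps each eigenspace into the other, that
is, $P_aS_a+S_aP_a=0$. Polarising in $a$ gives
\[
 P_iS_k+S_kP_i+P_kS_i+S_iP_k=0\qquad\text{for all }i,k.
\]
Suppose that $S_i=0$ for all $i<k$, which is no condition if $k=0$. Then $S_k$
anticommutes with $P_0,\dots,P_k$. Hence $A=\frac12P_kS_k$ is skew, commutes
with $P_i$ for $i<k$, and satisfies $[P_k,A]=S_k$. Subtracting $d\phi(Ax)$ from
$V$ therefore makes $S_0,\dots,S_k$ all vanish. After $n+1$ such steps nothing
is left of $V$, which proves the first claim.

The kernel of $A\mapsto d\phi(Ax)$ consists of the skew matrices commuting with
every $P_a$. Commuting with $P_{(1,0)}$ and $P_{(0,1)}$ means that
$A=\diag(C,C)$. Commuting with every $P_{(0,c)}$ then means that
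$C(cz)=c\,C(z)$ for all $c,z\in\bbK$. So $C$ is right multiplication by
$q=C(1)$, where $q$ is imaginary and $(cz)q=c(zq)$ for all $c,z$. Every
imaginary quaternion has this property, whereas only the real octonions
associate with all pairs. The kernel thus has dimension $3$ for $n=4$ and $0$
for $n=8$. Since $\dim\so(8)=28$ and $\dim\so(16)=120$, this proves (a).

(b) By \eqref{eq:fibres}, the mean of a trace-free quadratic form $\ip{Sx,x}$
over $\phi^{-1}(a)$ is
\[
 \frac1n\tr\Bigl(S\,\frac{I+P_a}{2}\Bigr)=\frac1{2n}\tr(SP_a),
\]
which is linear in $a$. So an element of $\cN$ which is constant on the fibres
has the form $B\phi$ for a unique matrix $B$, and $\ip{B\phi,\phi}=0$ says that
$B$ is skew. The converse is clear.
\end{proof}

\subsection{Index and nullity}
Put $\nu_t=\frac12n(n+1)$ for $0<t<1$, and $\nu_1=\dim\cN$.

\begin{proposition}\label{prop:spectrum}
For $0<t\leq1$, the spectrum of $\cJ_t$ consists of the following eigenvalues,
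whose multiplicities add when they coincide, together with further eigenvalues
which are all strictly positive:
\[
 \begin{array}{l|cccc}
 \text{Eigenvalue}&\mu_0&\mu_1&\mu_2&0\\ \hline
 \text{Multiplicity}&n+1&2n&2n^2&\nu_t.
 \end{array}
\]
\end{proposition}
\begin{proof}
Let $\cF=\cY\oplus(\cU+\cW)$. The sum is direct because the elements of $\cY$
are even under $x\mapsto-x$ and those of $\cU+\cW$ are odd. By
Lemma~\ref{lem:action}, $\cJ_t$ preserves $\cY$ and each term of the flag
$\cZ\subset\cW\subset\cU+\cW$. It acts on
\[
 \cY,\qquad \cZ,\qquad \cW/\cZ,\qquad (\cU+\cW)/\cW
\]
by the scalars $\mu_0$, $\mu_1$, $\mu_3$ and $\mu_2$, respectively. Here
$\mu_3=\frac{n-1}{t}+n+8$ is positive. By Lemma~\ref{lem:dimensions}, the last
quotient is isomorphic to $\cU/\cZ$ and has dimension $2n^2$. Since $\cJ_t$ is
self-adjoint, it is diagonalisable on $\cF$, and it preserves the
$L^2$-orthogonal complement $\cF^\perp$. We have obtained the first three
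columns of the table. It remains to show that $\cJ_t$ is nonnegative on
$\cF^\perp$, with a kernel of dimension $\nu_t$ there.

Let $V\in\cF^\perp$. As $\ip{V,Y_a}=\ip{V,a}$ pointwise, orthogonality to $\cY$
and $\cU$ says that every component of $V$ is orthogonal to the constant and
linear functions. Hence $\int|dV|^2\geq4n\int|V|^2$, with equality only if
$V\in\cN$. By \eqref{eq:form}, $\int\ip{\cJ_tV,V}\geq0$. Equality forces
$V\in\cN$ and, if $t<1$, also forces $V$ to be constant on the fibres.

Conversely, such a section satisfies $\Delta_tV=4nV$, so $\cJ_tV=0$. It is even
and has mean zero, so it is orthogonal to $\cU+\cW$ and to $\cY$. By
Lemma~\ref{lem:quadratic}, the kernel of $\cJ_t$ in $\cF^\perp$ therefore has
dimension $\nu_t$.
\end{proof}

\begin{theorem}[Lara--Loubeau]\label{thm:main}
Let $0<t\leq1$. For the quaternionic Hopf map $\phi:(\bbS^7,g_t)\to\bbS^4$,
\[
 \Ind(\phi)=
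 \begin{cases}
 5,&0<t\leq\frac38,\\
 13,&\frac38<t\leq\frac34,\\
 45,&\frac34<t\leq1,
 \end{cases}
 \qquad
 \Null(\phi)=
 \begin{cases}
 18,&t=\frac38,\\
 42,&t=\frac34,\\
 25,&t=1,\\
 10,&\text{otherwise}.
 \end{cases}
\]
For the octonionic Hopf map $\phi:(\bbS^{15},g_t)\to\bbS^8$,
\[
 \Ind(\phi)=
 \begin{cases}
 9,&0<t\leq\frac7{20},\\
 25,&\frac7{20}<t\leq\frac7{16},\\
 153,&\frac7{16}<t\leq1,
 \end{cases}
 \qquad
 \Null(\phi)=
 \begin{cases}
 52,&t=\frac7{20},\\
 164,&t=\frac7{16},\\
 120,&t=1,\\
 36,&\text{otherwise}.
 \end{cases}
\]
\end{theorem}
\begin{proof}
Table~\ref{tab:values} is Proposition~\ref{prop:spectrum} for $n=4$ and $n=8$.
The index is the total multiplicity of the negative entries. The nullity is
$\nu_t$, increased by $2n$ when $\mu_1=0$ and by $2n^2$ when $\mu_2=0$.
\end{proof}

\begin{table}[htbp]
\centering
\begin{tabular}{ccccc}
\toprule
&\multicolumn{2}{c}{$n=4$}&\multicolumn{2}{c}{$n=8$}\\
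&Eigenvalue&Multiplicity&Eigenvalue&Multiplicity\\
\midrule
$\mu_0$&$-8$&$5$&$-24$&$9$\\
$\mu_1$&$3/t-8$&$8$&$7/t-20$&$16$\\
$\mu_2$&$3/t-4$&$32$&$7/t-16$&$128$\\
$t<1$&$0$&$10$&$0$&$36$\\
$t=1$&$0$&$25$&$0$&$120$\\
\bottomrule
\end{tabular}
\medskip
\caption{The eigenvalues which can be nonpositive. In the parameter of
\cite{LaraLoubeau}, $t=(2\varepsilon^2)^{-1}$ for $n=4$ and
$t=\varepsilon^{-2}$ for $n=8$.}
\label{tab:values}
\end{table}

\begin{remark}[The remaining negative directions]
In \cite{LaraLoubeau}, the $32$ or $128$ negative directions which do not come
from conformal fields are identified by their highest weights. They can be
written down explicitly. By \eqref{eq:JU} and \eqref{eq:JW}, the section
\[
 \sum_i\Bigl(x_{u_i}Y_i-\frac1n\,\phi_iZ_{u_i}\Bigr),
 \qquad\text{where }\sum_iP_iu_i=0,
\]
satisfies $\cJ_tV=\mu_2V$ for every $t$. If it vanishes, the proof of
Lemma~\ref{lem:dimensions} gives $u_i=P_iv$, and the constraint forces $v=0$.
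These sections therefore form a space of dimension $2n^2$.
\end{remark}

\begin{remark}[The round metric]
At $t=1$ the kernel of the Jacobi operator is $\cN$. By
Lemma~\ref{lem:quadratic}(a), every Jacobi field is then tangent to a family of
harmonic maps obtained by rotating the domain. The index $(n+1)(2n+1)$ is the
largest that the comparison with the scalar Laplacian allows.
\end{remark}

\begin{remark}[Comparison with the complex Hopf fibration]
The argument also applies to $\bbK=\C$, where $n=2$ and $\dim\cN=6-1=5$. At
$t=1$ we have $\mu_0=0$, $\mu_1=-1$ and $\mu_2=3$. So the index is $4$ and the
nullity is $3+5=8$, as Urakawa found \cite{Urakawa}. The index is small in this
case because neither $\mu_0$ nor $\mu_2$ is negative.
\end{remark}

\section*{AI statement}
This note, including its proofs, was written by the AI system Claude.

\begin{thebibliography}{GWZ86}

\bibitem[BB82]{BBB}
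L.~B\'erard-Bergery and J.-P.~Bourguignon,
\emph{Laplacians and Riemannian submersions with totally geodesic fibres},
Illinois J. Math. \textbf{26} (1982), 181--200.

\bibitem[CWZ26]{ChenWangZhang}
Q.~Chen, G.~Wang and M.~Zhang,
\emph{Harmonic maps from $\bbS^{2n+1}$ into $\mathbb{CP}^n$ with least Morse
index}, arXiv:2609.37945 (2026).

\bibitem[ES95]{ElSoufi}
A.~El~Soufi,
\emph{Indice de Morse des applications harmoniques de la sph\`ere},
Compositio Math. \textbf{95} (1995), 343--362.

\bibitem[FKM81]{FKM}
D.~Ferus, H.~Karcher and H.~F.~M\"unzner,
\emph{Cliffordalgebren und neue isoparametrische Hyperfl\"achen},
Math. Z. \textbf{177} (1981), 479--502.

\bibitem[GL26]{GutweinLanglais}
D.~Gutwein and T.~Langlais,
\emph{Deformations of harmonic maps with conical singularities},
arXiv:2609.20588 (2026).

\bibitem[GWZ86]{GWZ}
H.~Gluck, F.~Warner and W.~Ziller,
\emph{The geometry of the Hopf fibrations},
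Enseign. Math. (2) \textbf{32} (1986), 173--198.

\bibitem[Kar21]{Karpukhin}
M.~Karpukhin,
\emph{Index of minimal spheres and isoperimetric eigenvalue inequalities},
Invent. Math. \textbf{223} (2021), 335--377.

\bibitem[Lar26]{Lara}
L.~Lara,
\emph{Harmonic maps from $\bbS^{2n+1}$ to $\C P^n$ with low Morse index},
arXiv:2610.07815 (2026).

\bibitem[Leu82]{Leung}
P.-F.~Leung,
\emph{On the stability of harmonic maps},
in: Harmonic maps (New Orleans, 1980), Lecture Notes in Math. \textbf{949},
Springer, 1982, 122--129.

\bibitem[Li26]{Li}
X.~Li,
\emph{Optimal regularity of stable harmonic maps to spheres},
arXiv:2608.20272 (2026).

\bibitem[LL26]{LaraLoubeau}
L.~Lara and \'E.~Loubeau,
\emph{On the Morse index of some Riemannian homogeneous fibrations},
arXiv:2611.22090 (2026).

\bibitem[LO07]{LoubeauOniciuc}
E.~Loubeau and C.~Oniciuc,
\emph{On the biharmonic and harmonic indices of the Hopf map},
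Trans. Amer. Math. Soc. \textbf{359} (2007), 5239--5256.

\bibitem[MW99]{MontaldoWood}
S.~Montaldo and J.~C.~Wood,
\emph{Harmonic morphisms and the Jacobi operator},
arXiv:math/9910180 (1999).

\bibitem[Ou95]{Ou}
Y.-L.~Ou,
\emph{Quadratic harmonic morphisms and O-systems},
arXiv:dg-ga/9511001 (1995).

\bibitem[T\'ot85]{Toth}
G.~T\'oth,
\emph{On nonrigidity of harmonic maps into spheres},
Proc. Amer. Math. Soc. \textbf{94} (1985), 711--714.

\bibitem[Ura87]{Urakawa}
H.~Urakawa,
\emph{Stability of harmonic maps and eigenvalues of the Laplacian},
Trans. Amer. Math. Soc. \textbf{301} (1987), 557--589.

\bibitem[Xin80]{Xin}
Y.~L.~Xin,
\emph{Some results on stable harmonic maps},
Duke Math. J. \textbf{47} (1980), 609--613.

\end{thebibliography}

\end{document}
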